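# All closed-form solutions to generic homogeneous systems of nonlinear ODEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Homogeneous systems of first- and second-order ODEs have exact solutions with proportional components. This paper proves that a generic polynomial system of this kind, with or without a potential, has no other closed-form solutions, in every degree and dimension greater than one. Its only elementary solutions are the power-law ones. A completeness theorem is also proved for quasi-homogeneous and homogeneous systems containing arbitrary functions.

## 1. Brief introduction

Exact solutions of nonlinear systems are usually found by substituting an ansatz, which does not show whether other solutions have been missed. Calogero and Payandeh [1] gave power-law solutions of homogeneous polynomial systems of first order. Polyanin and Zhurov [2] extended them to quasi-homogeneous systems, and obtained solutions with proportional components for homogeneous systems of second order. The present paper proves that these lists are generically complete.

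The closest earlier results are of three kinds.

- Generic first-order homogeneous systems have no invariant algebraic cones other than lines and the whole space. This was shown for three unknowns by Jouanolou [3], and for any number of unknowns and large degree by Coutinho and Pereira [4].
- Generic *non-homogeneous* equations are strongly minimal, that is, they admit no reduction of order over any differential field (Jaoui [5], DeVilbiss and Freitag [6]). The criterion in [5] uses a non-resonant equilibrium, whereas the only equilibrium of our systems has nilpotent linear part.
- For homogeneous second-order systems, Morales-Ruiz and Ramis [7] and Przybylska [8] found obstructions to integrability. These do not exclude further particular solutions.

Theorem 1 below establishes strong minimality away from the solutions of [1, 2], and so applies to every particular solution. The main step is to show that one series solution satisfies no unexpected algebraic relation, because its coefficients have poles on infinitely many hyperplanes in the parameter space.

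## 2. Homogeneous polynomial systems of first- and second-order ODEs

Consider the system

$$x^{(r)}=F(x),\qquad x=(x_1,\dots,x_N),\quad r\in\{1,2\},\tag{1}$$

where $N\ge2$ and the components of $F$ are homogeneous complex polynomials of degree $M\ge2$. We distinguish three classes and assign a number $d$ to each:

- **(A)** $r=1$, with $d=N$;
- **(B)** $r=2$ and $(N,M)\ne(2,2)$, with $d=2N$;
- **(C)** $r=2$ and $F=\nabla V$, with $d=2N-1$.

Class (C) has the energy integral $H=\frac12\sum (x_j')^2-V(x)$. The case omitted from (B) reduces to (C); see Example 3.

The system is called *generic* if the coefficients of $F$, or of $V$ in class (C), are algebraically independent over $\mathbb Q$. Almost every real or complex system is generic.

Put $\sigma=r/(M-1)$ and

$$P(\theta)=\theta-\sigma\quad(r=1),\qquad P(\theta)=(\theta-\sigma)(\theta-\sigma-1)\quad(r=2).$$

The solutions of [1, 2] can be written as

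$$x=a\,y(t),\qquad y^{(r)}=P(0)y^M,\tag{2}$$

where the constant vector $a\ne0$, called a *balance*, satisfies

$$F(a)=P(0)a.\tag{3}$$

A generic $F$ vanishes only at the origin and has $M^N-1$ balances, by Bézout's theorem and comparison with $F_j=x_j^M$. Every solution proportional to a constant vector therefore has the form (2).

**Theorem 1.** *Let (1) be a generic system of class (A), (B) or (C). Let $x$ be a solution in a differential field $\Omega$ whose constants include $\mathbb C$, and suppose that $x$ is not of the form (2). In class (C), assume that $H(x,x')\in\mathbb C$. Then, for every differential field $L$ with $\mathbb C\subset L\subset\Omega$,*

$$\operatorname{trdeg}_L L(x,x')\in\{0,d\}.$$

We say that a function has *closed form* if it lies in the last field of a finite tower of differential fields of meromorphic functions that starts at $\mathbb C$. Each step must either have transcendence degree less than $d$, or adjoin a fundamental matrix of a linear system over the preceding field.

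This definition allows algebraic operations, quadratures, and substitution into exponential, elliptic, Bessel or hypergeometric functions. In particular, it covers all Liouvillian functions, which include the elementary ones.

**Corollary.** *For a generic system (1), the following statements hold.*

1. *If an analytic solution is not of the form (2), then none of its components has closed form.*
2. *The only Liouvillian solutions are $x=0$ and $x=a(t-t_0)^{-\sigma}$, where $a$ is a balance.*

The proofs occupy Sections 3 and 4.

*Example 1.* By the Lindemann–Weierstrass theorem, the potential

$$V=e^{\sqrt2}x_1^3+e^{\sqrt3}x_1^2x_2+e^{\sqrt5}x_1x_2^2+e^{\sqrt7}x_2^3$$

is generic. Apart from the equilibrium, its closed-form motions lie on three complex lines. They are elliptic functions or have the form $a(t-t_0)^{-2}$.

*Example 2.* Genericity cannot be dropped. The system $x_j^{(r)}=x_j^M$ has elementary solutions $x_j=a_j(t-t_j)^{-\sigma}$ with distinct $t_j$.

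## 3. Series solutions near a power-law solution

### 3.1. Normal form and exponents

Use the phase variables $z=x$ for $r=1$ and $z=(x,v)$, $v=x'$, for $r=2$. Give $x$ the weight $\sigma$ and $v$ the weight $\sigma+1$. Quasi-homogeneous polynomials and cones always refer to these weights.

Let $X$ be the vector field of (1); it raises weights by one. Let $R$ be the Euler field, which multiplies a quasi-homogeneous polynomial by its weight, and put $Y=X+R$. The nonzero zeros of $Y$ are the points $a$ (for $r=1$) or $(a,-\sigma a)$ (for $r=2$), where $a$ is a balance.

Let $\mathcal F$ be the space of all $F$ in the chosen class. The pairs $(F,a)$ satisfying (3) form an affine bundle over $\mathbb C^N\setminus\{0\}$, hence an irreducible variety of dimension $\dim\mathcal F$. A generic $F$ together with any of its balances is a generic point of this variety.

It follows that $DF(a)$ has distinct eigenvalues, since this is so for $a=e_1$ and the gradient of

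$$V_0=\frac{P(0)}{M+1}x_1^{M+1}+\frac12x_1^{M-1}\sum_{j\ge2}\lambda_jx_j^2$$

with suitable $\lambda_j$. Euler's identity gives the eigenvector $a$, with eigenvalue $\lambda_1=MP(0)$. A linear change of variables $g$ thus yields $a=e_1$ and

$$F_1=P(0)x_1^M+G_1,\qquad F_j=\lambda_jx_1^{M-1}x_j+G_j\quad(j\ge2),\tag{4}$$

where every monomial of $G$ has degree at least two in $x_2,\dots,x_N$. In class (C), we take $g$ to be a multiple of a complex orthogonal matrix. Then $V=V_0+U$, where every monomial of $U$ has degree at least three in $x_2,\dots,x_N$.

Write $\lambda_j=P(\rho_j)$ for $j\ge2$. Let $c$ denote the coefficients of $G$, or of $U$ in class (C). We may assume that **the parameters $\rho_2,\dots,\rho_N,c$ are algebraically independent**. This follows by counting transcendence degrees.

- In class (C), the number of parameters plus the dimension $1+N(N-1)/2$ of the group containing $g$ equals $\dim\mathcal F$. The coefficients of $F$ are recovered from $g$ and the parameters.
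- In classes (A) and (B), the number of parameters plus $N^2$ equals $\dim\mathcal F+N-1$. We rescale the last $N-1$ columns of $g$ by factors algebraically independent over the coefficients of $F$, which supplies the remaining $N-1$.

Let $\zeta_0$ be the zero of $Y$ corresponding to $e_1$. The eigenvalues of $DY(\zeta_0)$ are the Kovalevskaya exponents, namely the roots of $P(\nu)=\lambda_j$. For $r=2$, put

$$\gamma=2\sigma+1=\frac{M+3}{M-1},\qquad h=\gamma+1,\qquad \nu^*=\gamma-\nu.$$

The exponents with $j=1$ are $-1$ and, for $r=2$, also $h$. The exponents with $j\ge2$ are $\rho_j$ and, for $r=2$, also $\rho_j^*$; we call these *normal*. All the exponents are distinct.

The left eigenvector for a root $\nu$ of $P(\nu)=\lambda_j$ is

$$\ell_\nu=x_j\quad(r=1),\qquad \ell_\nu=v_j-(\nu^*-\sigma)x_j\quad(r=2).$$

The right eigenvector for $-1$ is $R(\zeta_0)$.

*Example 3.* For $r=N=M=2$, the normal form (4) is

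$$x_1''=6x_1^2+c_1x_2^2,\qquad x_2''=\lambda_2x_1x_2+c_2x_2^2.$$

Rescaling $x_2$ so that $c_1=\lambda_2/2$ gives the normal form of a generic potential system. Theorem 1 and the Corollary therefore hold here with $d=3$.

### 3.2. Poles of the series coefficients

Choose a normal exponent $\rho$. After renumbering, we may take $\rho=\rho_2$. As in the Lyapunov–Kovalevskaya method [9], we seek a formal solution $x=t^{-\sigma}\xi(t^\rho)$. This requires

$$P(\theta)\xi=F(\xi),\qquad \theta=\rho s\frac d{ds},\qquad \xi(s)=e_1+e_2s+\sum_{n\ge2}\xi_ns^n.$$

The coefficients are uniquely determined by

$$\bigl(P(n\rho)-\lambda_j\bigr)\xi_{n,j}=Q_{n,j},\qquad Q_{n,j}=[s^n]\,F_j\Bigl(\sum_{k<n}\xi_ks^k\Bigr).\tag{5}$$

Put $\zeta=\xi$ for $r=1$ and $\zeta=(\xi,(\theta-\sigma)\xi)$ for $r=2$. Then $\zeta(s)=\sum\zeta_ns^n$ satisfies $\theta\zeta=Y(\zeta)$. Its coefficients lie in the rational function field $K=\mathbb Q(\rho_2,\dots,\rho_N,c)$. If $P(\mu)=\lambda_j$, formula (5) gives

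$$\ell_\mu(\zeta_n)=\frac{Q_{n,j}}{n\rho-\mu}.\tag{6}$$

**Lemma 1.** *Let $\mu\ne-1,\rho$ be an exponent, with $\mu\ne h$ in class (C). For infinitely many $n$, the coefficients $\zeta_1,\dots,\zeta_{n-1}$ have no pole along the hyperplane $n\rho=\mu$, whereas $\ell_\mu(\zeta_n)$ has one.*

*Proof.* The denominators of $\zeta_1,\dots,\zeta_{n-1}$ and of $Q_{n,j}$ are products of factors $k\rho-\nu$, where $2\le k<n$ and $\nu$ is an exponent. By (6), it suffices to find one point of the hyperplane at which these factors and $Q_{n,j}$ are all nonzero. Any unspecified $\rho_i$ are chosen in general position.

We first use the test system

$$G_1=0,\qquad G_j=x_1^{M-2}x_2^2\quad(j\ge2).\tag{7}$$

Here the first component of $\xi$ equals $1$. The second, $\varphi=\sum_{k\ge1}\varphi_ks^k$, satisfies

$$\bigl(P(k\rho)-P(\rho)\bigr)\varphi_k=\sum_{i=1}^{k-1}\varphi_i\varphi_{k-i},\qquad\varphi_1=1.\tag{8}$$

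Moreover, $Q_{n,j}=[s^n]\varphi^2$ for $j\ge2$. Suppose that the factors $P(k\rho)-P(\rho)$, $2\le k<n$, are real and have a common sign $\epsilon$. Then $\varphi_k$ has sign $\epsilon^{k-1}$ by induction, so $[s^n]\varphi^2\ne0$.

*Case 1: $\mu=\rho_j$ or $\rho_j^*$ with $j\ge3$.* On the hyperplane, $\rho$ is a free parameter and no factor $k\rho-\nu$ vanishes identically. Take $\rho$ large and positive. The common sign is then positive.

*Case 2: $r=2$ and $\mu=\rho^*$.* Here $\rho=\gamma/(n+1)$. For $2\le k<n$, we have $0<k\rho<h$ and

$$P(k\rho)-P(\rho)=(k-1)\rho\,\bigl((k+1)\rho-\gamma\bigr)<0.$$

Thus no denominator vanishes, and the common sign is negative.

System (7) is not potential. To treat Cases 1 and 2 in class (C), take

$$U=\frac1{3\delta}x_1^{M-2}x_2^3+x_1^{M-2}x_2^2\sum_{j\ge3}x_j.$$

Replace $x_2$ by $\delta x_2$, $x_j$ by $\delta^2x_j$ for $j\ge3$, and $s$ by $\delta s$. The resulting system has the form (4) with the same $\lambda_j$, and it tends to (7) as $\delta\to0$. The substitution multiplies $Q_{n,j}$ by a power of $\delta$, and $Q_{n,j}$ is polynomial in the coefficients of $G$. Hence $Q_{n,j}\ne0$ for small $\delta\neq0$.

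*Case 3: class (B), $\mu=h$ and $M\ge3$.* Now $\rho=h/n$ and

$$P(k\rho)-P(\rho)=\rho^2(k-1)(k+1-q),\qquad q=\frac{(M+3)n}{2(M+1)}.$$

The only denominators that might vanish are the factors $k+1-q$. Replace $G_1=0$ in (7) by $G_1=bx_1^{M-2}x_2^2$. Then

$$Q_{n,1}=b\,[s^n]\varphi^2+O(b^2).$$

To show that the leading coefficient is nonzero, put $\varphi_k=\rho^{-2(k-1)}\beta_k$. Recurrence (8) becomes

$$(k-1)(k+1-q)\beta_k=\sum_{i=1}^{k-1}\beta_i\beta_{k-i},\qquad\beta_1=1.\tag{9}$$

For $q=-5$, its solution is $\beta_k=(k+1)/(2\cdot12^{k-1})$, because

$$\sum_{i=1}^{k-1}(i+1)(k-i+1)=\frac{(k-1)(k+1)(k+6)}6.$$

This is the series of the Ablowitz–Zeppetella wave [10]. We reduce to it modulo a prime.

Take a prime $p>10(M+1)$, and choose $n\in\{1,\dots,p\}$ such that $p$ divides $(M+3)n+10(M+1)$. Then $q\equiv-5\pmod p$, and $n\to\infty$ as $p\to\infty$.

We have $n\le p-7$. Otherwise $p$ would divide $10(M+1)-l(M+3)$ for some $0\le l\le6$, although this number lies between $4M-8>0$ and $10(M+1)<p$.

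All the factors $(k-1)(k+1-q)$ with $2\le k\le n$ are therefore units modulo $p$. Reducing (9) gives

$$\sum_{i=1}^{n-1}\beta_i\beta_{n-i}\equiv\frac{(n-1)(n+1)(n+6)}{2\cdot12^{n-1}}\not\equiv0\pmod p.$$

Hence $Q_{n,1}\ne0$ for small $b\ne0$.

*Case 4: class (B), $\mu=h$ and $M=2$.* Here $N\ge3$ and $q=5n/6$. Take $n\ge4$ even and not divisible by $3$, so that $k+1-q\ne0$. Set

$$\lambda_3=-1,\qquad G_1=bx_3^2,\qquad G_3=x_2^2+x_3^2,$$

and let the other $G_j$ vanish. At $b=0$, the first three components of $\xi$ are $1$, $s$ and $\psi$, where

$$(P(\theta)+1)\psi=s^2+\psi^2.$$

Since $P\ge-1/4$ on the real line, $\psi_k>0$ for even $k\ge2$, and $\psi_k=0$ for odd $k$. Therefore $Q_{n,1}=b[s^n]\psi^2+O(b^2)\ne0$ for small $b\ne0$. ∎

### 3.3. Absence of algebraic relations

**Lemma 2.** *In classes (A) and (B), no nonzero quasi-homogeneous polynomial vanishes on $\zeta(s)$. In class (C), only multiples of $H$ do. The coefficients may lie in any field containing $K$.*

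*Proof.* Expanding the coefficients in a basis over $K$, we may work over $K$. Let $\mathfrak P$ be the ideal generated by the quasi-homogeneous polynomials that vanish on $\zeta(s)$. It is prime and stable under $R$ and $Y$.

In class (C), we have $\theta H(\zeta)=hH(\zeta)$, and $n\rho\ne h$ for all $n$. Thus the irreducible polynomial $H$ lies in $\mathfrak P$.

Suppose that the lemma is false. Then $\mathfrak P$ has height at least one, and at least two in class (C). Let $\mathcal N\subset K((s))^{rN}$ be spanned by the covectors $df(\zeta(s))$, with $f\in\mathfrak P$ quasi-homogeneous. The Jacobian minors of such polynomials are quasi-homogeneous, so the Jacobian criterion shows that $\dim\mathcal N$ equals the height of $\mathfrak P$.

Since $Y\mathfrak P\subset\mathfrak P$, the space $\mathcal N$ is stable under

$$\omega\mapsto\theta\omega+\omega\,DY(\zeta(s)).$$

The values at $s=0$ of the elements of $\mathcal N\cap K[[s]]^{rN}$ thus form a space of dimension $\dim\mathcal N$ that is stable under $DY(\zeta_0)$. This space is spanned by some of the covectors $\ell_\mu$.

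Every element of $\mathcal N$ annihilates $\zeta'(s)$ and $R(\zeta(s))$. This excludes $\mu=\rho$ and $\mu=-1$. In class (C), at least two exponents occur, so we can choose $\mu\ne h$. We obtain an exponent $\mu$ to which Lemma 1 applies.

Clearing powers of $s$ and truncating gives a polynomial $\Phi(s,z)$ over $K$ and an integer $\kappa\ge0$ such that

$$\Phi(s,\zeta(s))=0,\qquad d_z\Phi(s,\zeta(s))=s^\kappa\bigl(\ell_\mu+O(s)\bigr).$$

For $n>\kappa$, Taylor's formula yields

$$\ell_\mu(\zeta_n)=-[s^{n+\kappa}]\,\Phi\Bigl(s,\sum_{k<n}\zeta_ks^k\Bigr).\tag{10}$$

The finitely many coefficients of $\Phi$ have poles along only finitely many of the distinct hyperplanes $n\rho=\mu$. For a large $n$ supplied by Lemma 1, the left-hand side of (10) therefore has a pole that the right-hand side does not have. This is a contradiction. ∎

## 4. Invariant varieties of homogeneous systems

The approach through a singular point on an invariant variety goes back to the foliation literature; see [4]. The next lemma is a weighted form of Bott's vanishing argument [11].

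**Lemma 3.** *Over an algebraically closed field containing $\mathbb C$, every $X$-invariant algebraic cone $Z$ of positive dimension contains a nonzero zero of $Y$.*

*Proof.* The data are defined over a finitely generated field, which embeds in $\mathbb C$. We may thus work over $\mathbb C$, using only that $X$ vanishes only at the origin.

Take $Z$ minimal. It is then irreducible and smooth away from the origin, since its components and its singular locus are invariant cones. If $X$ is proportional to $R$ at a nonzero point, weighted rescaling gives a point at which $X=-R$.

Suppose instead that $X$ and $R$ are independent on $Z\setminus\{0\}$, so that $e=\dim Z\ge2$. Let $\mathbb C^*$ act with the integer weights $w_i$ obtained by multiplying our weights by $M-1$. The quotient $B=(Z\setminus\{0\})/\mathbb C^*$ is a compact complex orbifold of dimension $e-1$.

Let $\alpha$ be a smooth invariant $(1,0)$-form on $Z\setminus\{0\}$ with $\alpha(R)=1$. Then $\bar\partial\alpha$ descends to $B$. The difference of two such forms $\alpha$ also descends, so Stokes' theorem shows that

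$$\int_B(\bar\partial\alpha)^{e-1}$$

does not depend on $\alpha$.

First take $\alpha$ proportional to $\partial\log\sum|z_i|^{2k/w_i}$, where $k$ is a common multiple of the $w_i$. The integral is nonzero, because $\bar\partial\alpha$ is a multiple of the pullback of the Fubini–Study form under a finite map.

On the other hand, an invariant Hermitian metric allows us to choose $\alpha$ with $\alpha(X)=0$. Then $\iota_X\bar\partial\alpha=0$, so $\bar\partial\alpha$ is everywhere degenerate on $B$ and the integral is zero. This is a contradiction. ∎

**Proof of Theorem 1.** We may assume that $L$ is algebraically closed. Let $I\subset L[z]$ be the prime ideal of relations satisfied by the solution. It is stable under $X+\partial$, where $\partial$ differentiates coefficients. Let $e$ be its dimension and suppose that $e\ge1$. Since $e\le d$, we must prove that $e\ge d$.

*Step 1: the cone at infinity.* Introduce a variable $\varepsilon$ of weight $1/(M-1)$. Let $J\subset L[z,\varepsilon]$ be generated by the quasi-homogeneous polynomials $f$ with $f(z,1)\in I$.

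The ideal $J$ is prime. It is stable under its Euler field and under $X+\varepsilon^{M-1}\partial$, hence under

$$\mathcal D=Y+\varepsilon^{M-1}\partial+\frac{\varepsilon}{M-1}\frac{\partial}{\partial\varepsilon}.$$

Its zero set meets $\varepsilon=0$ in an $X$-invariant cone $Z$ of dimension $e$. By Lemma 3, $Z$ contains a nonzero zero $\zeta_0$ of $Y$. There are only finitely many such zeros, so $\zeta_0$ has complex coordinates. We use the normal form (4) at this point.

*Step 2: a decomposition of the local ideal.* Let $\mathcal O=L[[z-\zeta_0,\varepsilon]]$, with maximal ideal $\mathfrak m$. The term $\varepsilon^{M-1}\partial$ raises the order of a series. Consequently, $\mathcal D$ acts diagonalizably on each $\mathfrak m^k/\mathfrak m^{k+1}$, with complex eigenvalues. On $\mathcal O/\mathfrak m^k$, it is thus annihilated by a nonzero complex polynomial.

For $\chi\in\mathbb C/\mathbb Q$, let $\pi_\chi$ be the projection onto the generalized eigenspaces with eigenvalues in $\chi$. Modulo each $\mathfrak m^k$, it is a polynomial in $\mathcal D$. Hence $\pi_\chi$ preserves the closed ideal $J\mathcal O$.

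For each exponent $\nu$, project $\ell_\nu(z-\zeta_0)$ onto the generalized $\nu$-eigenspace of $Y$ in $\mathbb C[[z-\zeta_0]]$. The resulting series $u_\nu$ are formal coordinates.

Let $\mathfrak a$ be the ideal generated by the $x_j$, and by the $v_j$ if $r=2$, for $j\ge2$. It is $Y$-stable. Thus the $u_\nu$ with normal $\nu$ belong to $\mathfrak a\mathcal O$, and they generate it.

The eigenvalues of $\mathcal D$ on $L[[\varepsilon]]$ are rational. Therefore $\pi_\chi$ retains exactly those monomials $\varepsilon^i\prod u_\nu^{k_\nu}$ for which $\sum k_\nu\nu\in\chi$. Two facts now follow from the algebraic independence of the $\rho_j$. Let $\rho$ be any normal exponent.

(i) Every monomial of class $k\rho+\mathbb Q$, $k\ge1$, is divisible by $u_\rho^k$. Indeed, $k_\rho=k$ if $r=1$, and $k_\rho-k_{\rho^*}=k$ if $r=2$.

(ii) The $u_\rho$-axis is $Y$-invariant, and $Y$ restricts to $\rho u_\rho\,\partial/\partial u_\rho$ on it. This is because $k\rho$ is not an exponent for $k\ge2$. By uniqueness in (5), this axis is the corresponding curve $\zeta(s)$.

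*Step 3: conclusion.* Suppose that, for every normal $\rho$, some element of $J$ does not vanish on the $u_\rho$-axis in $\varepsilon=0$. That element contains a monomial $u_\rho^k$ with $k\ge1$. By (i), its projection to the class $k\rho+\mathbb Q$ is $u_\rho^k$ times a unit. Thus $u_\rho^k\in J\mathcal O$.

It follows that $J\mathcal O$ contains a power of $\mathfrak a$. Since $J$ is prime and vanishes at $(\zeta_0,0)$, we have $J\mathcal O\cap L[z,\varepsilon]=J$, and so $\mathfrak a\subset J$. The solution then satisfies $x_2=\dots=x_N=0$, contrary to the hypothesis.

Therefore the equations of $Z$ vanish on $\zeta(s)$ for some normal exponent. By Lemma 2, $Z$ is the whole phase space in classes (A) and (B), and contains $\{H=0\}$ in class (C). In each case, $e\ge d$. ∎

**Proof of the Corollary.** The first statement follows from Theorem 1 by the standard argument for irreducible equations (cf. [5, 12]), which we include.

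A solution not of the form (2) is nonconstant, so it has transcendence degree $d$ over $\mathbb C$. A step of transcendence degree less than $d$ cannot lower this number to zero. By Theorem 1, it remains equal to $d$.

Now suppose that a step adjoins to $L$ a fundamental matrix $W$ of $W'=AW$. Adjoin to $\Omega$ a matrix $\widetilde W$ of new indeterminates satisfying the same equation. The solution still has transcendence degree $d$ over $L(\widetilde W)$. The entries of $\widetilde W^{-1}W$ are constants, and adjoining them one at a time gives steps of transcendence degree at most $1<d$. Hence the degree remains $d$ over $L(\widetilde W,W)$, and so over $L(W)$.

Thus $\mathbb C(x,x')$ is algebraically disjoint from the last field of the tower. Each $x_j$ is transcendental over $\mathbb C$, since the only possible relation is $H=\text{const}$. No $x_j$ can therefore lie in that field.

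For the second statement, it remains to examine (2). For $r=1$, every nonzero solution is a power law. For $r=2$, a nonzero solution satisfies

$$(y')^2=\sigma^2y^{M+1}+C,$$

and $C=0$ gives the power laws.

If $C\ne0$, then $dt=dy/y'$ is a holomorphic differential on the corresponding compact curve. Differentiation therefore raises the order of every pole of a function in $\mathbb C(y,y')$. Consequently, no nonconstant element of this field satisfies a linear homogeneous ODE with constant coefficients.

Srinivasan [13] proved that every differential subfield $E\ne k$ of a Liouvillian extension of $k$, with $k\subset E$, contains an element outside $k$ that satisfies a linear homogeneous ODE over $k$. Taking $k=\mathbb C$ shows that $y$ is not Liouvillian. ∎

## 5. Quasi-homogeneous and homogeneous systems with arbitrary functions

Theorem 1 does not cover unequal weights or velocity-dependent forces. For the two general classes of [2], completeness follows from a simpler transversality argument, because the functions vary in an infinite-dimensional space. These classes are

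$$x_n'=x_n^{m_n+1}F_n(u_2,\dots,u_N),\qquad u_j=x_j^{m_j/m_1}/x_1,\quad m_n\ne0,\tag{11}$$

$$x_n''=x_n^m(x_n')^kF_n\Bigl(u_2,\dots,u_N,\frac{x_2'}{x_1'},\dots,\frac{x_N'}{x_1'}\Bigr),\qquad u_j=x_j/x_1.\tag{12}$$

Fix the real exponents, and work in the region where all $x_n>0$ and, for (12), all $x_n'>0$. Let $F$ range over the Fréchet space of entire maps with real Taylor coefficients.

**Theorem 2.** *For $F$ in a residual set, the following holds. If even one component of a solution of (11) or (12) satisfies a nontrivial algebraic ODE, then all the $u_j$ are constant. The solution is then $x_n=a_n(1+Ct)^{-1/m_n}$ for (11), with a suitable time origin, and $x_n=a_ny(t)$ for (12).*

*Proof.* Let $r$ be the order of the system. Suppose that $u_j$ is nonconstant and that $x_n$ satisfies an algebraic ODE. We may take this ODE to be autonomous, with real coefficients and with least order and degree.

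Choose $t_0$ at which $u_j'$ and the separant (the partial derivative of the ODE with respect to its highest derivative) are nonzero. Differentiating the ODE gives

$$x_n^{(i)}(t_0)=S_i(\eta)\qquad\text{for all }i.$$

Here the $S_i$ are rational functions, and $\eta\in\mathbb R^p$ consists of the coefficients and initial data of that ODE. The number $p$ depends only on its order and degree.

Fix $n$, $j$, the order and the degree, and take $l=rN+p$. Let $w\in\mathbb R^{rN}$ be the initial data of the system. Restrict $(w,\eta)$ to a compact set on which the separant is nonzero, and require $|u_j'(t_0)|\ge\delta>0$. The set of $F$ for which

$$x_n^{(r+i)}(t_0)=S_{r+i}(\eta),\qquad i=0,\dots,l,\tag{13}$$

has such a solution $(w,\eta)$ is closed. We show that it has empty interior.

Add $\sum_{i=0}^lb_iu_j^i$ to $F_n$. A variation in the direction $(u_j-u_j(t_0))^i$ leaves the derivatives of $x$ at $t_0$ of order less than $r+i$ unchanged. It changes $x_n^{(r+i)}(t_0)$ by $i!\,u_j'(t_0)^i$ times a nonzero factor.

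Thus (13) has full rank in $b$ wherever $u_j'(t_0)\ne0$. Its solutions $(b,w,\eta)$ form a manifold of dimension $rN+p=l$, whose projection to the $(l+1)$-dimensional space of $b$ has measure zero.

Countably many of these closed nowhere dense sets cover all exceptional $F$, which proves the first assertion. If the $u_j$ are constant, the stated forms follow directly from (11) and (12). ∎
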